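\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{problem}[theorem]{\sc Problem}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathfrak X}

\begin{document}
\title[Word values of bounded order]
{The Restricted Burnside Problem for word values is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract} Let $n\geq 2$. We prove that no algorithm can decide,
given a word $w$, whether the verbal subgroup $w(G)$ is locally finite in
every residually finite group $G$ satisfying the law $w^n\equiv 1$. We also
construct a word that has this property although the groups $G$ with
$w^n\equiv 1$ and $w(G)$ locally finite do not form a variety. Thus two
problems of Shumyatsky, whose equivalence he left open, are different, and
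both are undecidable.
\end{abstract}
\maketitle

\section{Introduction}

Zelmanov's solution of the Restricted Burnside Problem \cite{ze1,ze2} has
two familiar forms. One says that a residually finite group satisfying
$x^n\equiv1$ is locally finite. The other says that the locally finite groups
satisfying $x^n\equiv1$ form a variety. Shumyatsky asked what becomes of
these statements when $x$ is replaced by an arbitrary word $w$. Write $w(G)$
for the subgroup generated by the $w$-values in a group $G$, and $\X(w,n)$
for the class of groups $G$ that satisfy $w^n\equiv1$ and have $w(G)$
locally finite.

\begin{problem}[\cite{sh00}]\label{p1} Does every residually finite group
satisfying $w^n\equiv1$ belong to $\X(w,n)$?
\end{problem}

\begin{problem}[\cite{sh02}]\label{p2} Is $\X(w,n)$ a variety?
\end{problem}

Every finite group satisfying $w^n\equiv1$ lies in $\X(w,n)$, so a positive
answer to Problem \ref{p2} gives a positive answer to Problem \ref{p1}.

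Most of the work on these problems concerns multilinear commutators, such as
the lower central words $\gamma_k$ and the derived words $\delta_k$. For such
words Problem \ref{p1} was settled in \cite{sh00} when $n$ is a prime-power.
For general $n$ there is the following theorem.

\begin{theorem}[Shumyatsky \cite{sh12}]\label{896} Let $v$ be a multilinear
commutator and $n\geq1$. The groups $G$ such that $v(G)$ is locally finite and
all products of $896$ $v$-values have order dividing $n$ form a variety. It
contains every residually finite group satisfying the latter condition.
\end{theorem}

Later Acciarri and Shumyatsky \cite{as} reduced both problems for multilinear
commutators to bounding the Fitting height of finite soluble groups with the
law $w^n\equiv1$. A bound for an arbitrary law is the main statement of a
preprint of Leinen and Puglisi \cite{lp}. We will not use these two papers.
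They lead one to ask for a description of all the words for which the answers
are positive. Our main result is that no effective description exists, for any
$n\geq2$.

\begin{theorem}\label{main} Let $n\geq2$. There is no algorithm that decides,
given a word $w$, whether Problem \ref{p1} has a positive answer for $w$ and
$n$. The same is true of Problem \ref{p2}.
\end{theorem}

The words used in the proof are commutator words in a fixed number of
variables, and the groups that witness the negative answers are soluble of
derived length at most 12.

In \cite{sh12} the two problems were shown to be equivalent for products of
copies of a multilinear commutator, and their equivalence in general was left
open. Our second theorem settles this question.

\begin{theorem}\label{second} For every prime $p$ there is a commutator word
$w$ such that Problem \ref{p1} has a positive answer for all $n$, while
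Problem \ref{p2} has a negative answer for all $n$ divisible by $p$.
\end{theorem}

Both theorems come from one construction, which converts a system of relations
into a word $w$. The difficulty is that a relation concerns one tuple of
elements, whereas a law must hold for all tuples. We overcome it by extending a
given group so that certain words can be simultaneously nontrivial only on
tuples lying over the conjugates of a chosen one. The idea of simulating
relations by laws is due to Kleiman \cite{kl82}, who used it to show that
implication between group laws is undecidable. Our version keeps finite groups
finite. It rests on a 2-group modelled on the examples of Bryant \cite{br} and
Kleiman \cite{kl73}. A further extension produces word values of order $p$
that generate large subgroups. The positive answers are obtained from Theorem
\ref{896}, and so they depend on Zelmanov's work and on the classification of
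finite simple groups.

For Theorem \ref{main} the relations describe a tiling of the plane, and we use
a theorem of Gurevich and Koryakov \cite{gk}. For Theorem \ref{second} they
involve equations that are soluble in all profinite groups but not in all
groups. Such equations were found by Coulbois and Khelif \cite{ck}; ours rely
on a theorem of Nikolov and Segal \cite{ns}. The resulting words are very
long, and the method does not decide the problems for familiar words such as
the Engel words.

\section{Some auxiliary groups}

We write $[a,b]=a^{-1}b^{-1}ab$, and longer commutators are left-normed.
Modules are right modules. The symbol $X\wr Y$ denotes the restricted regular
wreath product. A \emph{fresh} copy of a word is a copy in variables that have
not been used before.

Let $u$ and $v$ be words in disjoint variables. The verbal subgroup of $[u,v]$
is $[u(G),v(G)]$. Every $u$-value and every $v$-value is a value of $uv$, so
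the verbal subgroup of $uv$ is $u(G)v(G)$. For $m\geq0$ put
$v^{\langle m\rangle}=v_1^m[v_2,v_3]$, where $v_1,v_2,v_3$ are fresh copies of
$v$. The verbal subgroup of $v^{\langle m\rangle}$ is $v(G)^mv(G)'$.

\begin{lemma}\label{engel} Let $y$ and $\lambda$ be elements of a group $G$.
\begin{enumerate}
\item If $\lambda$ lies in a normal subgroup $T$, then
$[y,\lambda,\lambda]\in T'$.
\item Suppose that $\lambda$ permutes the factors of a direct product contained
in $G$, and that $y$ lies in a factor $X$ such that $X$, $X^\lambda$,
$X^{\lambda^2}$ are distinct. Then the $X$-component of $[y,\lambda,\lambda]$
is $y$.
\end{enumerate}
\end{lemma}
\begin{proof} The first claim holds because $[y,\lambda]\in T$. The second
follows from $[y,\lambda,\lambda]=y^{-\lambda}\,y\,y^{-\lambda}\,y^{\lambda^2}$.
\end{proof}

Let $\Gamma$ be a group, $M$ an $\F_2\Gamma$-module and $\Sigma$ a
$\Gamma$-invariant subset of $M\setminus\{0\}$. Let $B(\Sigma)$ be the group
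with generators $z$ and $b_m$, for $m\in M$, and defining relations
$$z^2=b_m^2=[b_m,z]=1,\qquad
[b_m,b_{m'}]=\begin{cases}z&\text{if }m+m'\in\Sigma,\\
1&\text{otherwise.}\end{cases}$$
It has class at most 2 and exponent dividing 4. To see that $z\neq1$, order
$M$ linearly and take the $\F_2$-space with basis $\{b_m\}$. Define a bilinear
form on it by giving $(b_m,b_{m'})$ the value 1 exactly when $m>m'$ and
$m+m'\in\Sigma$. The central extension with this form as its cocycle satisfies
all the relations.

The semidirect product $M\rtimes\Gamma$ acts on $B(\Sigma)$, fixing $z$, by the
rules $b_m^h=b_{m+h}$ for $h\in M$ and $b_m^g=b_{mg}$ for $g\in\Gamma$. The
next lemma shows that a single commutator detects membership of $\Sigma$,
however complicated this set may be.

\begin{lemma}\label{detect} Let $h\in M$. If $h\in\Sigma$, then
$[b_0,b_0^h]=z$. If $h\notin\Sigma$, then $[b,b^h]=1$ for every
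$b\in B(\Sigma)$.
\end{lemma}
\begin{proof} Modulo $\langle z\rangle$ an element $b$ is the product of the
$b_m$ over some finite set $I\subseteq M$. Then $[b,b^h]=z^k$, where $k$ is the
number of pairs $(m,m')\in I\times I$ with $m+m'+h\in\Sigma$. The number of
such pairs with $m\neq m'$ is even, by symmetry. The number with $m=m'$ is
$|I|$ if $h\in\Sigma$ and 0 otherwise.
\end{proof}

From now on we fix a prime $p$. Define
$$w_0(y_1,y_2)=[a,a^x],\quad\text{where }x=y_2^{\,p^2}\text{ and }a=[y_1,x^2].$$

\begin{lemma}\label{small} For each $j\geq1$ there is a finite group $H_j$ with
the following properties.
\begin{enumerate}
\item $H_j$ has an abelian normal subgroup $V_j$, and $H_j/V_j$ has a normal
series whose factors, from the top, are abelian of exponents $p+1$, $p$, $p$.
\item $H_j$ satisfies the law $w_0^p\equiv1$.
\item There are a $w_0$-value $c\in H_j$ and an element $d\in H_j$ such that
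$[c,d]$ has order at least $p^{j-1}$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $P$ be the quaternion group of order 8 if $p=2$, and the
non-abelian group of order $p^3$ and exponent $p$ otherwise. Let
$Z=\langle z\rangle$ be its centre, and identify $P/Z$ with $\F_{p^2}$. The
cyclic group $C=\{\zeta\in\F_{p^2}:\zeta^{p+1}=1\}$ acts on $P$, centralizing
$Z$ and acting on $P/Z$ by multiplication. For odd $p$ this is a restriction of
the usual action of $SL_2(p)$, and for $p=2$ it comes from an automorphism of
order 3. Put
$$K=P\rtimes C,\qquad V_j=(\Z/p^j\Z)K/(1+z+\dots+z^{p-1}),\qquad
H_j=V_j\rtimes K.$$
Property (1) is clear.

Evaluate $w_0$ in $H_j$, and use bars for images in $K$. If $\bar a=1$, then
$a$ and $a^x$ lie in $V_j$ and the value is trivial. Suppose that
$\bar a\neq1$. We have $\bar a\in K'\leq P$, and $\bar x$ is a $p'$-element with
$\bar x^2\neq1$. The element $\bar x^2\bar a^{-1}$ is conjugate to $\bar x^2$,
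so it is a $p'$-element too. Therefore $\bar a\notin Z$. Further, $\bar x$ acts
on $P/Z$ as some $\zeta\in C$ with $\zeta^2\neq1$, and such a $\zeta$ is not in
$\F_p$. Hence $\bar a$ and $\bar a^{\bar x}$ generate $P$, and their commutator
generates $Z$. The sum of the elements of $Z$ annihilates $V_j$, so every
element of $H_j$ lying over a generator of $Z$ has order $p$. This proves (2).

Now take $y_1\in P\setminus Z$ and let $y_2$ generate $C$. Then $a\neq1$, so
the value $c$ of $w_0$ generates $Z$. Let $d$ be the identity element of the
ring $V_j$, which has additive order $p^j$. Then $[c,d]=d(1-c)$. Since $1-c$
divides $p$ in this ring, (3) follows.
\end{proof}

\section{Converting relations into a word}

By a \emph{system} $\mathcal S$ we mean an odd positive integer $N$ together
with words
$$r_1(\mathbf x,\mathbf y),\ \dots,\ r_m(\mathbf x,\mathbf y)
\quad\text{and}\quad t(\mathbf x),$$
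where $\mathbf x=(x_1,\dots,x_s)$ and $\mathbf y$ are disjoint finite tuples of
variables.

We say that a group $G$ \emph{obeys} $\mathcal S$ if, for each
$\mathbf g\in G^s$, the element $t(\mathbf g)$ lies in the normal closure of
the elements $r_i(\mathbf g,\mathbf h)$, where $1\leq i\leq m$ and $\mathbf h$
ranges over all tuples in $G$. This property passes to quotients.

A \emph{model} of $\mathcal S$ is a group $\Gamma$ with a tuple
$\mathbf g\in\Gamma^s$ such that
\begin{itemize}
\item $\Gamma$ has derived length at most 4, and $\gamma_3(\Gamma)$ has exponent
dividing~$N$;
\item $r_i(\mathbf g,\mathbf h)=1$ for all $i$ and all tuples $\mathbf h$ in
$\Gamma$;
\item $t(\mathbf g)\neq1$ and $t(\mathbf g)^N=1$.
\end{itemize}

\begin{proposition}\label{laws} From a system $\mathcal S$ one can compute
words $v$, $\tau$ and a prime $\ell>p+1$ with the following properties.
\begin{enumerate}
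\item If $G$ obeys $\mathcal S$, then $\tau(G)\leq v(G)$.
\item If $\mathcal S$ has a model $\Gamma$, then there is a group $Q$ of derived
length at most $8$ such that $v(Q)=1$ and $\tau(Q)$ is a nontrivial elementary
abelian $\ell$-group. If $\Gamma$ is finite, so is $Q$.
\end{enumerate}
\end{proposition}
\begin{proof} Put $k=s+3$. Choose distinct odd primes $q_0,q_1,\dots,q_k,\ell$
that do not divide $N$, with $\ell>p+1$, and put $L=8Nq_0q_1\cdots q_k$. Using
a fresh copy of the word $\gamma_3$ each time, define
$$\mu=\gamma_3^{L/8},\quad \nu=\gamma_3^{L/8},\quad
\kappa=\gamma_3^{L/q_0},\quad \xi=\gamma_3^{L},\quad
\lambda_i=\gamma_3^{L/q_i}\quad(1\leq i\leq k).$$
Next, put
$$\eta_1=\mu,\quad\eta_2=\nu,\quad\eta_3=\mu\nu,\quad
\eta_{3+i}=\mu\nu^{x_i}\quad(1\leq i\leq s).$$
With new variables $z_0,z_1,\dots,z_k$, let
$$\beta_i=[z_i,\lambda_i,\lambda_i],\qquad
\omega_i=[\beta_i,\beta_i^{\eta_i}],\qquad
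\alpha=[\xi,\omega_1,\dots,\omega_k],$$
and
$$v_i=\big[\alpha,[\kappa,r_i]^{z_0}\big]\quad(1\leq i\leq m),\qquad
\tau=\big[\alpha,[\kappa,t]\big].$$
Finally, let $v$ be the product of fresh copies of $v_1,\dots,v_m$.

To prove (1) we may assume that $v(G)=1$, so that each $v_i$ is a law in $G$.
Fix values of the variables occurring in $\alpha$. Let $\mathbf g$ be the value
of $\mathbf x$, and let $C$ be the largest normal subgroup of $G$ that
centralizes the value of $\alpha$. The variables $\mathbf y$, $z_0$ and those
of $\kappa$ are still free. Hence $[a,r_i(\mathbf g,\mathbf h)]\in C$ for all
$\kappa$-values $a$, all $i$ and all $\mathbf h$. Thus the elements
$r_i(\mathbf g,\mathbf h)$ centralize $\kappa(G)C/C$. The centralizer of this
section is normal in $G$, so it contains $t(\mathbf g)$. It follows that
$\tau$ is a law in $G$.

For (2), let $\Gamma$ and $\mathbf g=(g_1,\dots,g_s)$ be a model, and put
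$t_0=t(\mathbf g)$. We divide the argument into four steps.

\smallskip
\emph{Step 1. An extension of $\Gamma$.} Let $M=\F_2\Gamma\oplus\F_2\Gamma$,
and consider its elements
$$e=(1+t_0^2,\,0),\qquad f=(0,\,1+t_0^2).$$
Since $t_0$ has odd order greater than 1, both $e$ and $f$ have trivial
stabilizer in $\Gamma$. Let $\Sigma_1,\dots,\Sigma_k$ be the $\Gamma$-orbits of
$$e,\quad f,\quad e+f,\quad e+fg_1,\quad\dots,\quad e+fg_s,$$
in this order. Let $B_i$ be the direct product of $q_i$ copies of
$B(\Sigma_i)$. The dihedral group $D_i$ of order $2q_i$ permutes the copies in
the natural way, and we put $A_i=B_i\rtimes D_i$. The group $R=M\rtimes\Gamma$
acts on $A_i$, diagonally on $B_i$ and trivially on $D_i$. It also acts,
through $\Gamma$, on the regular module $W=\F_{q_0}\Gamma$. Define
$$E=(A_1\times\dots\times A_k\times W)\rtimes R.$$
The kernel of the natural map $E\to\Gamma$ centralizes $W$.

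The subgroup $B=B_1\times\dots\times B_k$ is normal in $E$, has class at most 2
and exponent dividing 4, and
$$E/B\cong D_1\times\dots\times D_k\times\big((M\oplus W)\rtimes\Gamma\big).$$
So $E$ has derived length at most 7 and $\gamma_3(E)$ has exponent dividing
$L$. The subgroups $BM$, $W$ and $B_iD_i'$ are normal in $E$. The same
description shows that the images of $\gamma_3(E)$ modulo these subgroups have
exponents dividing $L/8$, $L/q_0$ and $L/q_i$, respectively. Therefore all
values of $\mu$, $\nu$ and $\eta_i$ in $E$ lie in $BM$, those of $\kappa$ lie
in $W$, and those of $\lambda_i$ lie in $B_iD_i'$. By Lemma \ref{engel}(1) the
values of $\beta_i$ lie in $B_i$.

\smallskip
\emph{Step 2. If a substitution in $E$ makes all of $\omega_1,\dots,\omega_k$
nontrivial, then it makes every $[\kappa,r_i]$ trivial.} Identify $BM/B$ with
$M$. Conjugation by an element of $B$ changes $\beta_i$ only by a central
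element of $B_i$. Hence $\omega_i=[\beta_i,\beta_i^h]$, where $h$ is the image
of $\eta_i$ in $M$. Lemma \ref{detect}, applied in each coordinate of $B_i$,
shows that $h\in\Sigma_i$.

For $i=1,2$ this says that $\mu$ and $\nu$ have images $ea$ and $fb$, with
$a,b\in\Gamma$. For $i=3$ it says that $ea+fb\in(e+f)\Gamma$. The stabilizers
of $e$ and $f$ are trivial, so $a=b$. Let $\bar x_i$ be the image of $x_i$ in
$\Gamma$. The remaining conditions say that $ea+fa\bar x_i\in(e+fg_i)\Gamma$,
whence $a\bar x_i=g_ia$. Thus the image of $\mathbf x$ is the conjugate
$\mathbf g^a$ of $\mathbf g$. Since
$r_i(\mathbf g^a,\mathbf h)=r_i(\mathbf g,\mathbf h^{a^{-1}})^a=1$ for every
$\mathbf h$, each $r_i$ has trivial image in $\Gamma$. So it centralizes $W$, as
required.

\smallskip
\emph{Step 3. Some substitution in $E$ makes $\omega_1,\dots,\omega_k$ and
$[\kappa,t]$ all nontrivial.} Take $\mathbf x=\mathbf g$. In $R$ we have
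$[(1,0),t_0,t_0]=e$ and $[(0,1),t_0,t_0]=f$. As $L/8$ is odd, we can arrange
that $\mu=e$ and $\nu=f$, and then $\eta_i\in\Sigma_i$ for every $i$. Choose
the variables of $\lambda_i$ in $D_i$ so that $\lambda_i$ generates $D_i'$. Let
$z_i$ be the generator $b_0$ of the first copy of $B(\Sigma_i)$. By Lemma
\ref{engel}(2) the first coordinate of $\beta_i$ is $b_0$. By Lemma
\ref{detect}, $\omega_i$ is an involution in $B_i$.

Finally, give the variables of $\kappa$ the values $1\in\F_{q_0}\Gamma$, $t_0$
and $t_0$. Then $[\kappa,t]$ takes the value $\theta=(L/q_0)(t_0-1)^3\in W$.
This is nonzero, because $q_0$ does not divide the order of $t_0$ and so
$\F_{q_0}\langle t_0\rangle$ has no nonzero nilpotent elements.

\smallskip
\emph{Step 4. The group $Q$.} Let $Q=\F_\ell E\rtimes E$, where $\F_\ell E$ is
the regular module. It has derived length at most 8, and it is finite if
$\Gamma$ is. All values of $\xi$, and therefore of $\tau$, lie in $\F_\ell E$.
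In additive notation, with bars denoting images in $E$, a value of $v_i$ is
$$\xi\,(\bar\omega_1-1)\cdots(\bar\omega_k-1)
\big([\bar\kappa,\bar r_i]^{\bar z_0}-1\big).$$
By Step 2 one of the factors is zero. Hence $v(Q)=1$.

Now use the substitution of Step 3, and give the variables of $\xi$ the values
$1\in\F_\ell E$, $\omega_1$ and $\omega_1$. Then $\xi=L(\omega_1-1)^2$. Since
$(\omega_1-1)^3=4(\omega_1-1)$, the value of $\tau$ is
$$4L\,(\omega_1-1)\cdots(\omega_k-1)(\theta-1).$$
The elements $\omega_1,\dots,\omega_k,\theta$ are nontrivial and lie in
different factors of $A_1\times\dots\times A_k\times W$. So the coefficient of
the identity in this product is $\pm4L$, which is nonzero in $\F_\ell$. The
proof is complete.
\end{proof}

\begin{proposition}\label{word} From a system $\mathcal S$ one can compute a
commutator word $w$ with the following properties.
\begin{enumerate}
\item Let $n\geq1$, and let $G$ obey $\mathcal S$ and satisfy $w^n\equiv1$. If
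$G$ is residually finite, or is a Cartesian product of groups in $\X(w,n)$,
then $w(G)$ is locally finite.
\item If $\mathcal S$ has a model $\Gamma$, then there are groups
$G_1,G_2,\ldots\in\X(w,p)$ of derived length at most $12$ such that, for their
Cartesian product $G$, the subgroup $w(G)$ is not periodic. In fact two
$w$-values in $G$ generate a non-periodic subgroup. If $\Gamma$ is finite, so
are all the $G_j$.
\end{enumerate}
The number of variables used for $w$ depends only on $m$ and the lengths of
$\mathbf x$ and $\mathbf y$.
\end{proposition}
\begin{proof} Take $v$, $\tau$ and $\ell$ from Proposition \ref{laws}. Put
$$u_1=v^{\langle p+1\rangle},\quad u_2=u_1^{\langle p\rangle},\quad
u_3=u_2^{\langle p\rangle},\quad u=u_3^{\langle0\rangle},\quad
\sigma=\tau^{p^2(p+1)}.$$
With two new variables $y'$ and $y''$, let
$$w_1=w_0\big([y',\sigma,\sigma],\,[y'',\sigma,\sigma]\big).$$
Let $u^{(i)}$ be obtained by substituting fresh copies of $u$ for the variables
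of $\delta_i$. The verbal subgroup of $u^{(i)}$ is the $i$th derived subgroup
of $u(G)$. We define $w$ to be the product, in pairwise disjoint variables, of
$$w_1,\quad u^{(0)},\ u^{(1)},\ \dots,\ u^{(11)},\quad
\text{and 896 copies of }\delta_{12}.$$
The claim about the number of variables is clear from the construction.

Let $G$ be as in (1). In any group a product of 896 $\delta_{12}$-values is a
$w$-value. So $\X(w,n)$ is contained in the variety that Theorem \ref{896}
attaches to $\delta_{12}$. In both cases $G$ belongs to that variety, and
hence $G^{(12)}$ is locally finite. For $i\leq11$ the subgroup $u(G)^{(i)}$ is
generated by $w$-values, which have finite order. Thus $u(G)/u(G)^{(12)}$ is
soluble and periodic, and so it is locally finite. An extension of a locally
finite group by a locally finite group is locally finite. Therefore
$u(G)G^{(12)}$ is locally finite.

Since $G$ obeys $\mathcal S$, we have $\tau(G)\leq v(G)$. Hence all values of
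$\sigma$ lie in $u_3(G)$. By Lemma \ref{engel}(1) both arguments of $w_0$ in
the definition of $w_1$ take values in $u_3(G)'=u(G)$. It follows that
$w(G)=u(G)G^{(12)}$, which proves (1).

For (2), take $Q$ from Proposition \ref{laws} and $H_j$ from Lemma \ref{small},
and put $G_j=H_j\wr Q$. This group has derived length at most 12, and it is
finite if $\Gamma$ is. As $v(Q)=1$, the subgroup $v(G_j)$ lies in the base
group. Lemma \ref{small}(1) now shows that $u$ is a law in $G_j$. So all
factors of $w$ other than $w_1$ are laws in $G_j$.

The subgroup $\tau(Q)$ is abelian and normal in $Q$. By Lemma \ref{engel}(1) all
values of $[y',\sigma,\sigma]$ and $[y'',\sigma,\sigma]$ in $G_j$ lie in the
base group. The base group is locally finite and satisfies $w_0^p\equiv1$.
Hence $G_j\in\X(w,p)$.

Because $\ell>p+1$, we can choose the variables of $\sigma$ in $Q$ so that its
value has order $\ell$. Let $y'$ and $y''$ range over one coordinate subgroup
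$H_j$ of the base group. By Lemma \ref{engel}(2) the corresponding coordinate
of $w_1$ is $w_0(y',y'')$. Lemma \ref{small}(3) therefore gives a $w$-value
$c_j\in G_j$ and an element $d_j\in G_j$ such that $[c_j,d_j]$ has order at
least $p^{j-1}$. Put $c=(c_j)$ and $d=(d_j)$. Then $c$ and $c^d$ are $w$-values
in $G$, and $c^{-1}c^d$ has infinite order.
\end{proof}

\section{Main results}

A \emph{tile set} is a finite set $\mathcal T$ together with a list of the
ordered pairs of tiles that may be horizontal neighbours and a list of those
that may be vertical neighbours. A tiling of the plane is a map
$\Z^2\to\mathcal T$ that respects these lists. It is periodic if it factors
through $(\Z/J\Z)^2$ for some $J\geq1$. By compactness, a tile set that tiles
all finite squares tiles the plane.

\begin{theorem}[Gurevich and Koryakov \cite{gk}]\label{domino} There is no
recursive class of tile sets that contains all those admitting no tiling of the
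plane and contains none admitting a periodic tiling.
\end{theorem}

\begin{lemma}\label{tiles} From a tile set $\mathcal T$ one can compute a system
$\mathcal S$, with nine words $r_i$ in six variables, such that the following
hold. If $\mathcal T$ does not tile the plane, then every group obeys
$\mathcal S$. If $\mathcal T$ tiles the plane, then $\mathcal S$ has a model. If
$\mathcal T$ has a periodic tiling, then $\mathcal S$ has a finite model.
\end{lemma}
\begin{proof} Choose an odd number $k\geq|\mathcal T|$ and a prime
$q\equiv1\pmod{2k}$, and put $N=kq$. Identify the tiles with distinct elements
of the group $C$ of $k$th roots of unity in $\F_q$. By interpolation find
$F_1,F_2\in\F_q[X,Y]$ whose zeros in $\F_q^2$ are precisely the permitted
horizontal pairs and the permitted vertical pairs, respectively. For
$F=\sum n_{ij}X^iY^j$ with $0\leq n_{ij}<q$, write $a^{F(b,b')}$ for the product
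of the words $(a^{n_{ij}})^{b^i{b'}^j}$, taken in some fixed order.

Let $\mathbf x=(x_1,x_2,a,b)$, $\mathbf y=(y_1,y_2)$ and $t=a$. The words $r_i$
are
\begin{gather*}
[x_1,x_2],\quad[a,x_1],\quad[a,x_2],\quad a^q,\quad b^k,\\
[a,a^{y_1}],\quad\big[a^{y_1},[b,b^{y_2}]\big],\quad
a^{F_1(b,b^{x_1})},\quad a^{F_2(b,b^{x_2})}.
\end{gather*}

Suppose that some group does not obey $\mathcal S$. Passing to a quotient, we
obtain elements $x_1,x_2,a,b$ of a group such that $a\neq1$ and all the above
words vanish for all $y_1,y_2$. The normal closure $A$ of $a$ is a vector space
over $\F_q$, and the conjugates of $b$ act on it as commuting operators. Put
$b_{ij}=b^{x_1^ix_2^j}$. Conjugating the last two relations by $x_1^ix_2^j$, we
obtain
$$aF_1(b_{ij},b_{i+1,j})=aF_2(b_{ij},b_{i,j+1})=0\qquad(i,j\in\Z).$$
Let $(i,j)$ range over a finite square of side at least 2. The polynomial
$X^k-1$ has $k$ distinct roots in $\F_q$, so $A$ is the direct sum of the
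common eigenspaces of the corresponding $b_{ij}$. Choose one in which $a$ has a
nonzero component, and let $\zeta_{ij}$ be the eigenvalues on it. Then
$F_1(\zeta_{ij},\zeta_{i+1,j})=0$ and $F_2(\zeta_{ij},\zeta_{i,j+1})=0$ within
the square, so the $\zeta_{ij}$ tile the square. Hence $\mathcal T$ tiles the
plane.

Conversely, let $b:\Lambda\to\mathcal T\subseteq C$ be a tiling, where
$\Lambda=\Z^2$, or $\Lambda=(\Z/J\Z)^2$ in the periodic case. Let
$U=\F_q\rtimes C$, with $C$ acting by multiplication. Put
$\Gamma=U^\Lambda\rtimes\Lambda$, where $U^\Lambda$ consists of all functions
$\Lambda\to U$. Let $a$ be the constant function with value $1\in\F_q$. Let
$x_1,x_2\in\Lambda$ be the translations for which $b^{x_1}(i,j)=b(i+1,j)$ and
$b^{x_2}(i,j)=b(i,j+1)$.

The first five words $r_i$ clearly vanish. The next two vanish because all
conjugates of $a$ and all commutators $[b,b^y]$ lie in the abelian group
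$\F_q^\Lambda$. The last two vanish because $b$ is a tiling. Finally, $a$ has
order $q$, and $\Gamma'$ lies in $U^\Lambda$, which is metabelian of exponent
dividing $N$. So $\Gamma$ is a model.
\end{proof}

We can now prove a precise form of Theorem \ref{main}.

\begin{theorem}\label{precise} Let $p$ be a prime. From a tile set $\mathcal T$
one can compute a commutator word $w$, in a fixed number of variables, such
that the following hold.
\begin{enumerate}
\item If $\mathcal T$ does not tile the plane, then $\X(w,n)$ is a variety for
every~$n$.
\item If $\mathcal T$ tiles the plane, then $\X(w,n)$ is not a variety for any
$n$ divisible by $p$.
\item If $\mathcal T$ has a periodic tiling, then there is a residually finite
group $G$ of derived length at most $12$ that satisfies $w^p\equiv1$ and in
which $w(G)$ is not periodic.
\end{enumerate}
\end{theorem}
\begin{proof} Apply Proposition \ref{word} to the system of Lemma \ref{tiles}.
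The class $\X(w,n)$ is always closed under subgroups and quotients. In case (1)
every group obeys the system, so by Proposition \ref{word}(1) the class is
closed under Cartesian products as well. By Birkhoff's theorem it is a variety.
Parts (2) and (3) follow from Proposition \ref{word}(2), since a Cartesian
product of finite groups is residually finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Choose a prime $p$ dividing $n$.
Suppose that an algorithm decides one of the two problems for this $n$. Then the
tile sets whose word in Theorem \ref{precise} receives a positive answer form a
recursive class. By part (1) this class contains every tile set that does not
tile the plane. By parts (2) and (3) it contains none that has a periodic
tiling. This contradicts Theorem \ref{domino}.
\end{proof}

For Theorem \ref{second} we need the following case of a theorem of Nikolov and
Segal \cite{ns}. There is a number $f$ such that, in every 2-generator finite
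group $S$, each element of $\gamma_3(S)$ is a product of $f$ values of
$\gamma_3$. By compactness the same holds for each element of the closure of
$\gamma_3(S)$ in a 2-generator profinite group $S$.

\begin{lemma}\label{profinite} There is a system that has a model and is obeyed
by every profinite group.
\end{lemma}
\begin{proof} Let $\rho$ be a product of $f$ fresh copies of $\gamma_3$, and put
$$\varepsilon_1=[x_1,y_1],\qquad\varepsilon_2=[x_2,y_2],\qquad
\varepsilon_3=[x_1y_1^2,\,x_2y_2^3]\,\rho.$$
Let $\mathbf x=(x_1,x_2,a,b)$, and let $\mathbf y$ consist of $y_1$, $y_2$ and
the variables of $\rho$. The system consists of $N=21$ and the words
$$r=[a,b^{\varepsilon_1},b^{\varepsilon_2},b^{\varepsilon_3}],\qquad
t=[a,b,b,b].$$

Let $x_1$ and $x_2$ be elements of a profinite group, and let $S$ be the closed
subgroup that they generate. Let $\pi\in\widehat\Z$ have component 1 at the
prime 2 and component 0 at all odd primes. There are $i,j\in\widehat\Z$ with
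$\pi=1+2i$ and $1-\pi=1+3j$. Take $y_1=x_1^i$ and $y_2=x_2^j$, so that
$\varepsilon_1=\varepsilon_2=1$. In any finite nilpotent continuous quotient of
$S$ the image of $x_1y_1^2=x_1^\pi$ is a 2-element and that of
$x_2y_2^3=x_2^{1-\pi}$ has odd order, so these images commute. Hence
$[x_1y_1^2,x_2y_2^3]$ lies in the closure of $\gamma_3(S)$, and we can choose
the variables of $\rho$ so that $\varepsilon_3=1$. With these choices $r=t$ for
all $a$ and $b$. Thus every profinite group obeys the system.

Now let $\Lambda$ be the free nilpotent group of class 2 on $x_1$ and $x_2$. In
$\Lambda$ no choice of $\mathbf y$ makes all three words $\varepsilon_i$
trivial. Indeed, $\varepsilon_1=\varepsilon_2=1$ implies that
$y_1\in x_1^i\Lambda'$ and $y_2\in x_2^j\Lambda'$ for some integers $i,j$, and
then
$$\varepsilon_3=[x_1,x_2]^{(1+2i)(1+3j)}\neq1.$$
Let $U=\langle a,b\mid a^7=b^3=1,\ a^b=a^2\rangle$ and $\Gamma=U\wr\Lambda$, with
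$U$ regarded as a coordinate subgroup. Then $\Gamma$ has derived length at most
4, the exponent of $\gamma_3(\Gamma)$ divides 21, and the value of $t$ is $a$.
For any choice of $\mathbf y$ in $\Gamma$ some $\varepsilon_i$ has nontrivial
image in $\Lambda$. For this $i$ the element $b^{\varepsilon_i}$ lies in another
coordinate subgroup and so centralizes $U$. All initial segments of the
commutator $r$ lie in $U$, because $U$ is normal in the base group. Hence
$r=1$, and $\Gamma$ is a model.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}] Let $w$ be the word that
Proposition \ref{word} attaches to the system of Lemma \ref{profinite}. Let $G$
be a residually finite group satisfying $w^n\equiv1$. Its profinite completion
$\widehat G$ satisfies the same law, is residually finite as an abstract group,
and obeys the system. By Proposition \ref{word}(1) the subgroup generated
abstractly by the $w$-values in $\widehat G$ is locally finite. Hence so is
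$w(G)$. On the other hand the system has a model. By Proposition \ref{word}(2)
the class $\X(w,n)$ is not closed under Cartesian products when $p$ divides $n$.
\end{proof}

We close with a form of Theorem \ref{main} that refers only to finite groups.

\begin{corollary} Let $n\geq2$. There is no algorithm that decides, given a word
$w$, whether the subgroups generated by two $w$-values in finite groups
satisfying $w^n\equiv1$ have bounded order.
\end{corollary}
\begin{proof} Let $p$ divide $n$, and let $w$ be the word constructed from
$\mathcal T$ in Theorem \ref{precise}. If $\mathcal T$ does not tile the plane,
the orders are bounded. Otherwise a Cartesian product of finite groups in the
variety $\X(w,n)$ would contain two $w$-values generating an infinite subgroup.
If $\mathcal T$ has a periodic tiling, the finite groups $G_j$ of Proposition
\ref{word}(2) show that the orders are unbounded. The result now follows from
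Theorem \ref{domino}.
\end{proof}

\end{document}
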